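# Existence of the spectral gap: a proof along geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $L=\Delta+\nabla V$ on a complete noncompact manifold, or on an unbounded domain with the Neumann condition, F.-Y. Wang gave a criterion for the spectral gap in terms of $L\rho$, where $\rho$ is the distance from a point. We prove it in full, with cut locus and boundary allowed, by one application of the Cauchy–Schwarz inequality on each geodesic from that point. No diffusion process, eigenfunction, distributional Laplacian or integration by parts is used. The argument also covers elliptic operators on $\mathbb R^d$.

## 1. Introduction

Throughout, $\widetilde M$ is a complete, connected, noncompact Riemannian manifold of dimension $d$. The space $M$ is either $\widetilde M$ or the closure of an unbounded domain with $C^1$ boundary and inward unit normal $\nu$. Fix $V\in C^1(M)$ such that $d\mu=Z^{-1}e^Vdx$ is a probability measure on $M$ for some constant $Z$, and put $L=\Delta+\nabla V$. Given $o\in\widetilde M$, write $\rho=\operatorname{dist}(o,\cdot)$, $B_r=M\cap\{\rho<r\}$ and $B_r^c=M\setminus B_r$.

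With $\mathcal E(u)=\mu(|\nabla u|^2)$ and $u$ ranging over $C^1(M)\cap L^2(\mu)$, the spectral gap and its exterior analogue are

$$\lambda_1=\inf\{\mathcal E(u):\operatorname{Var}_\mu(u)=1\},\qquad \lambda^c(r)=\inf\{\mathcal E(u):\mu(u^2)=1,\ u|_{B_r}=0\}.$$

Wang [11] compared these two quantities and then bounded $\lambda^c(r)$ from below. For the bound he used eigenfunctions of mixed boundary problems on annuli, together with Kendall's Itô formula for the radial part of the diffusion. A second proof in [11], due to the referee, keeps the eigenfunctions and uses Green's formula and a distributional inequality. Chen and Wang [6] extended the comparison to general Dirichlet forms. The shortest later route known to us is the Lyapunov function method of Bakry, Barthe, Cattiaux and Guillin [1], discussed in the Remark below.

We reprove Wang's theorems, keeping the numbering of the arXiv version of [11]. Let $\lambda(R)$ be any positive number such that

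$$\lambda(R)\min_{c\in\mathbb R}\mu\big((u-c)^21_{B_R}\big)\le\mathcal E(u),\qquad u\in C^1(M).\tag{1.1}$$

In [11], $\lambda(R)$ is the first nontrivial Neumann eigenvalue of $B_R$. It serves there as the Poincaré constant of $B_R$, which is tacitly taken to be connected, so it satisfies (1.1).

Some such number exists whatever the shape of $B_R$. Indeed, cover the compact set $\overline{B_R}$ by finitely many coordinate balls and half-balls of $M$ with connected union. The Euclidean Poincaré inequality applies on each of them, and it also bounds the difference between the means of $u$ on two overlapping ones by a multiple of $\mathcal E(u)^{1/2}$.

**Theorem 1.1.** (1) *Whenever $\mu(B_r)>0$, one has $\lambda_1\le\lambda^c(r)/\mu(B_r)$.*

(2) *Let $\lambda^c(r)>0$. For every $R>r$,*

$$\lambda_1\ge\frac{\lambda^c(r)\lambda(R)(R-r)^2}{2\lambda(R)(R-r)^2+\lambda^c(r)(R-r)^2+2}>0.\tag{1.2}$$

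*In particular, the bound of* [11] *holds:*

$$\lambda_1\ge\sup_{R>r}\frac{\lambda^c(r)\lambda(R)\mu(B_R)(R-r)^2-2\lambda(R)(1-\mu(B_R))}{2\lambda(R)(R-r)^2+\lambda^c(r)(R-r)^2\mu(B_R)+2\mu(B_R)}>0.\tag{1.3}$$

The main theorem assumes that, for some $D>0$,

$$\nu\rho\le0\quad\text{on }\ \partial M\setminus\big(B_D\cup\operatorname{cut}(o)\big).\tag{H}$$

This is vacuous if $\partial M\subset B_D$, and so in particular if $M=\widetilde M$. For $r>D$ put

$$\gamma(r)=\sup\{L\rho(x):x\in M\setminus\operatorname{cut}(o),\ \rho(x)=r\},\qquad C(r)=\int_{D+1}^r\gamma(s)\,ds.$$

As in [11], local integrability of $\gamma$ is implicit in this definition. Any locally integrable majorant of $\gamma$ would serve equally well. For $r_0>D$ and positive $f\in C[r_0,\infty)$, set

$$F(t)=\int_{r_0}^te^{-C(r)}\,dr\int_r^\infty e^{C(s)}f(s)\,ds.$$

**Theorem 1.2.** *Assume* (H). *For all such $r_0$ and $f$,*

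$$\lambda^c(r_0)\ge\inf_{t>r_0}\frac{f(t)}{F(t)}.\tag{1.4}$$

*Hence $\lambda_1>0$ if, with $r_0=D+1$, the ratio $F/f$ is bounded for some $f$.*

The explicit criteria of [11] follow from these two theorems.

**Corollary 1.3.** *Under* (H), *either of the following conditions implies $\lambda_1>0$:*

(1) $K:=\sup_{t\ge D+1}e^{-C(t)}\int_t^\infty e^{C(s)}ds<\infty$;

(2) $\int_{D+1}^\infty(\gamma(s)+\varepsilon)^+ds<\infty$ *for some $\varepsilon>0$.*

**Corollary 1.4.** (1) *If* (H) *holds and $\limsup_{r\to\infty}\gamma(r)<0$, then $\lambda_1>0$.*

(2) *If $o$ is a pole, $\partial M$ is bounded and $\liminf_{\rho\to\infty}L\rho\ge0$, then $\lambda_1=0$.*

*Remark.* 1) The argument of [1] is very short once a smooth positive Lyapunov function $W$ is available. Here the candidate $W=F\circ\rho$ is singular on the cut locus and vanishes at $\rho=r_0$. To obtain Theorem 1.2 in that way one must:

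- prove the differential inequality for $W$ weakly, across the cut locus and up to $\partial M$;
- justify integration by parts against $u^2/W$;
- pass from compactly supported $u$ to general $u$.

We use only polar coordinates, which are the usual starting point of the first step, and all three steps disappear. Cutting a geodesic short merely decreases a nonnegative integral. When $\partial M$ is unbounded, one application of Sard's theorem lets us treat the boundary in the same way. The density of $C_0^\infty(M)$ in $W^{1,2}(\mu)$, assumed in [11], plays no role.

2) The ingredients have precedents. Lemma 2.1 is the Cauchy–Schwarz proof of the weighted Hardy inequality (Muckenhoupt [9]), in the test-function form of Chen [4]. We combine it with a monotone density ratio of the kind used in Bishop–Gromov comparison. Estimating a spectrum ray by ray goes back at least to McKean [8], and Pinsky [10; §5] does this for elliptic operators on $\mathbb R^d$. Neither setting has a cut locus.

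In Theorem 1.1, the proof of (1) and the use of a cutoff are those of [11]. Centering a function at its mean over $B_R$ is taken from [1], and it replaces the minimax computation in [6, 11]. Our contribution is the combination of these ideas into a direct proof of the full statement.

Section 2 proves the four results, and Section 3 applies the same lemma to operators with variable coefficients.

## 2. Proofs

*Proof of Theorem 1.1.* a) Let $u|_{B_r}=0$ and $\mu(u^2)=1$. By Cauchy–Schwarz, $\mu(u)^2\le\mu(B_r^c)$, so $\operatorname{Var}_\mu(u)\ge\mu(B_r)$. This gives (1).

b) Fix $0<\delta<R-r$ and a smooth function $h:\widetilde M\to[0,1]$ with

$$h=0\ \text{ on }\{\rho\le r\},\qquad h=1\ \text{ on }\{\rho\ge R\},\qquad|\nabla h|\le1/\delta.\tag{2.1}$$

Such a function exists because, for each $\varepsilon>0$, $\rho$ is uniformly within $\varepsilon$ of a smooth $(1+\varepsilon)$-Lipschitz function [7]. This matters only for the constant: any smooth cutoff would give $\lambda_1>0$.

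Let $u\in C^1(M)\cap L^2(\mu)$. By (1.1), after subtracting a constant we may assume that $\mu(u^21_{B_R})\le\mathcal E(u)/\lambda(R)$. Since $hu$ vanishes on $B_r$ and $|\nabla(hu)|^2\le2|\nabla u|^2+2\delta^{-2}u^21_{B_R}$,

$$\operatorname{Var}_\mu(u)\le\mu(u^21_{B_R})+\mu(h^2u^2)\le\frac{\mathcal E(u)}{\lambda(R)}+\frac2{\lambda^c(r)}\Big(\mathcal E(u)+\frac{\mathcal E(u)}{\delta^2\lambda(R)}\Big).$$

Letting $\delta\uparrow R-r$ gives (1.2).

Multiply the numerator and denominator of (1.2) by $\mu(B_R)$. The fraction in (1.3) then has a smaller numerator and a larger denominator. (If $\mu(B_R)=0$, it is negative.) Its numerator is positive for large $R$, so (1.3) follows. ∎

The estimate (1.4) comes from the following inequality on an interval.

**Lemma 2.1.** *Suppose that $F$ is finite. Let $r_0<\ell\le\infty$, and let $w$ be a positive function on $[r_0,\ell)$ with $we^{-C}$ nonincreasing. If $v\in C^1[r_0,\ell)$ and $v(r_0)=0$, then*

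$$\int_{r_0}^\ell\frac fF\,v^2w\,dt\le\int_{r_0}^\ell(v')^2w\,dt.$$

*Proof.* Cauchy–Schwarz and the monotonicity give, respectively,

$$v(t)^2\le F(t)\int_{r_0}^t\frac{v'(s)^2}{F'(s)}\,ds,\qquad\int_s^\ell fw\,dt\le w(s)e^{-C(s)}\int_s^\infty e^Cf\,dt=w(s)F'(s).$$

Therefore, by Tonelli's theorem,

$$\int_{r_0}^\ell\frac fF\,v^2w\,dt\le\int_{r_0}^\ell\frac{v'(s)^2}{F'(s)}\Big(\int_s^\ell fw\,dt\Big)ds\le\int_{r_0}^\ell v'(s)^2w(s)\,ds.\qquad∎$$

We recall polar coordinates [3; Chapter III]. For a unit vector $\xi\in T_o\widetilde M$, let $\sigma_\xi(t)=\exp_o(t\xi)$, and let $c(\xi)\in(0,\infty]$ be the distance to the cut point along $\sigma_\xi$. The set $\operatorname{cut}(o)$ is closed and null. The map $(t,\xi)\mapsto\sigma_\xi(t)$ is a diffeomorphism from $\{0<t<c(\xi)\}$ onto $\widetilde M\setminus(\{o\}\cup\operatorname{cut}(o))$. In these coordinates $\rho=t$, $\nabla\rho=\partial_t$, $dx=J\,dt\,d\xi$ and $\Delta\rho=\partial_t\log J$. Thus, on $M$,

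$$d\mu=w_\xi(t)\,dt\,d\xi,\qquad(\log w_\xi)'=L\rho,\qquad\text{where }w_\xi=Z^{-1}e^VJ.\tag{2.2}$$

*Proof of Theorem 1.2.* a) We first check that, for almost every $\xi$, the set

$$I_\xi=\{t\in(D,c(\xi)):\sigma_\xi(t)\in M\}$$

is empty or is an interval with left endpoint $D$. This is clear when $\partial M\subset B_D$.

In general, restrict the projection $(t,\xi)\mapsto\xi$ to the hypersurface $N=(\partial M\cap\{\rho>D\})\setminus\operatorname{cut}(o)$. This is a $C^1$ map between manifolds of dimension $d-1$. Its critical points are the points where $\partial_t$ is tangent to $N$, that is, where $\nu\rho=0$. By Sard's theorem the critical values form a null set. For every other $\xi$, (H) gives $\langle\nu,\sigma_\xi'\rangle<0$ wherever $\sigma_\xi|_{(D,c(\xi))}$ meets $\partial M$. This segment can therefore leave $M$ but never enter it, which proves the claim.

b) If $\int_{r_0}^\infty e^Cf=\infty$, the right-hand side of (1.4) is zero. So assume that $F$ is finite, and put $\kappa=\inf_{t>r_0}f(t)/F(t)$.

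Let $u\in C^1(M)$ vanish on $B_{r_0}$. Take $\xi$ as in a) with $\ell:=\sup I_\xi>r_0$; the other directions contribute nothing to $\mu(u^2)$. The function $v=u\circ\sigma_\xi$ vanishes on $(D,r_0]$ and satisfies $|v'|\le|\nabla u|\circ\sigma_\xi$. By (2.2), $(\log w_\xi)'\le\gamma$ on $(D,\ell)$, so $w_\xi e^{-C}$ is nonincreasing there. Lemma 2.1 yields

$$\kappa\int_{r_0}^\ell u(\sigma_\xi(t))^2\,w_\xi(t)\,dt\le\int_{r_0}^\ell|\nabla u|^2(\sigma_\xi(t))\,w_\xi(t)\,dt.$$

Integrating over $\xi$ gives $\kappa\,\mu(u^2)\le\mathcal E(u)$, which is (1.4). If $F/f$ is bounded, then $\kappa>0$, and $\lambda_1>0$ by (1.2). ∎

*Proof of Corollary 1.3.* Assume (1). We use a square-root test function, in the spirit of [5, 9]. Put $r_0=D+1$, $G(t)=\int_t^\infty e^C$ and $f=G^{-1/2}$. Then

$$F'=2e^{-C}G^{1/2}=4(e^{-C}G)^2f'\le4K^2f'.$$

Since $F(r_0)=0$, we get $F\le4K^2f$, and Theorem 1.2 applies.

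If the integral in (2) equals $k<\infty$, then $C(s)-C(t)\le k-\varepsilon(s-t)$ for $s\ge t\ge D+1$. Hence $K\le e^k/\varepsilon$. ∎

*Proof of Corollary 1.4.* Part (1) is a special case of Corollary 1.3 (2).

For (2) we use the familiar link between slow volume decay and small spectrum (compare Brooks [2]). Choose $D$ with $\partial M\subset B_D$. As $o$ is a pole, $c(\xi)=\infty$, and each ray $\sigma_\xi((D,\infty))$ lies entirely inside or entirely outside $M$.

Given $\varepsilon>0$, for all large $r$ we have $L\rho\ge-\varepsilon$ on $B_r^c$. On the rays inside $M$, (2.2) then gives $w_\xi(t)\le e^\varepsilon w_\xi(t+1)$ for $t\ge r$. Hence $\mu(B_r^c)\le e^\varepsilon\mu(B_{r+1}^c)$. The function $h$ in (2.1), with $R=r+1$ and $\delta=1/2$, therefore satisfies

$$\mathcal E(h)\le4\mu(B_{r+1}\setminus B_r)\le4(e^\varepsilon-1)\mu(B_{r+1}^c)\le4(e^\varepsilon-1)\mu(h^2).$$

Here $\mu(h^2)>0$ because $M$ is unbounded. By Theorem 1.1 (1), $\lambda_1\le4(e^\varepsilon-1)/\mu(B_r)$. Let $r\to\infty$ and then $\varepsilon\to0$. ∎

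## 3. Elliptic operators on $\mathbb R^d$

Let $a$ be a $C^2$ field of symmetric positive definite matrices on $\mathbb R^d$, and let $d\mu=Z^{-1}e^Vdx$ be a probability measure with $V\in C^2(\mathbb R^d)$. We now take

$$Lu=e^{-V}\operatorname{div}(e^Va\nabla u)=\sum_{i,j}a_{ij}\partial_i\partial_ju+\langle b,\nabla u\rangle,\qquad\mathcal E(u)=\mu(\langle a\nabla u,\nabla u\rangle),$$

and define $\lambda_1$ and $\lambda^c(r)$ from this $\mathcal E$. With $\rho=|x|$ and $A=\langle a\nabla\rho,\nabla\rho\rangle$, set

$$\gamma(r)=\sup_{|x|=r}\frac{L\rho}{A}=\sup_{|x|=r}\frac{r(\operatorname{tr}a+\langle b,x\rangle)}{\langle ax,x\rangle}-\frac1r,\qquad C(r)=\int_1^r\gamma(s)\,ds,\qquad\alpha(r)=\inf_{|x|=r}A.$$

Replacing geodesics by suitable flow lines gives [11; Theorem 3.1].

**Theorem 3.1.** *Let $f\in C[1,\infty)$ be positive, and put*

$$F(t)=\int_1^te^{-C(r)}\,dr\int_r^\infty e^{C(s)}\frac{f(s)}{\alpha(s)}\,ds.$$

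*If $F/f$ is bounded, then $\lambda_1>0$.*

*Proof.* The vector field $X=a\nabla\rho/A$ is $C^2$ on $\mathbb R^d\setminus\{0\}$ and satisfies $X\rho=1$. Its integral curves with $\sigma_\xi(1)=\xi\in\mathbb S^{d-1}$ thus have $|\sigma_\xi(t)|=t$, exist for all $t>0$, and give coordinates $(t,\xi)$ on $\mathbb R^d\setminus\{0\}$. By Liouville's formula, $dx=J\,dt\,d\xi$ with $\partial_t\log J=\operatorname{div}X$. For $w_\xi=Z^{-1}e^VAJ$ we obtain

$$d\mu=\frac{w_\xi}{A}\,dt\,d\xi,\qquad(\log w_\xi)'=\frac{\operatorname{div}(e^VAX)}{e^VA}=\frac{L\rho}{A}\le\gamma.$$

Let $u\in C^1(\mathbb R^d)$ vanish on $B_1$, and put $v=u\circ\sigma_\xi$. By Cauchy–Schwarz, $A(v')^2\le\langle a\nabla u,\nabla u\rangle$. Write $\kappa=\inf_{t>1}f(t)/F(t)>0$. Lemma 2.1, with $r_0=1$ and $f/\alpha$ in place of $f$, gives

$$\kappa\int_1^\infty v^2\frac{w_\xi}{A}\,dt\le\int_1^\infty\frac f{\alpha F}\,v^2w_\xi\,dt\le\int_1^\infty(v')^2w_\xi\,dt\le\int_1^\infty\langle a\nabla u,\nabla u\rangle\frac{w_\xi}{A}\,dt.$$

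Integrating over $\xi$ gives $\lambda^c(1)\ge\kappa$.

Finally, (1.1) holds for $R=2$ with some $\lambda(2)>0$, since $a$ is uniformly positive definite on $B_2$. Step b) in the proof of Theorem 1.1, with $r=1$, $R=2$ and $\max\langle a\nabla h,\nabla h\rangle$ in place of $\delta^{-2}$, now shows that $\lambda_1>0$. ∎
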